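\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\J{{\cal J}}
\def\E{{\bf E}}
\def\PP{{\bf P}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{Short-Range Spin Glasses: Metastate Invariance Beyond Flip-Related Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The metastate of the Edwards-Anderson model is known to be the same for flip-related boundary conditions. We compare boundary conditions that are not flip-related, such as free, periodic and fixed ones. The coupling distribution may be any bounded symmetric law with a small uniform component; in particular it may be bimodal and have atoms. Above a temperature that does not depend on the dimension, all translation-covariant metastates have the same average and the same distribution of each bond correlation. In the two-state and chaotic pairs scenarios they coincide entirely, up to the global spin flip. In high dimension this covers temperatures far below the mean-field transition, and it covers the $\pm J$ model once a fraction of order $1/d$ of its couplings is resampled.
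\end{abstract}

\section{Introduction}

A basic question about a short-range spin glass is how much of its thermodynamic structure depends on the way the infinite-volume limit is taken. The natural setting for this question is the {\it metastate\/} \cite{AW90,NS96}, the limiting distribution of the Gibbs state of a large volume. Newman and Stein \cite{NS98} proved that flip-related boundary conditions (b.c.'s), such as periodic and antiperiodic, produce the same metastate. This is the theorem on which their survey \cite{NS04} bases its case for the two-state and chaotic pairs scenarios.

The survey expects the choice among coupling-independent b.c.'s to be irrelevant altogether. The gauge argument of \cite{NS98} cannot show this, because it does not compare free with periodic b.c.'s, or periodic with fixed ones. The later review \cite{NRS22} states the invariance in its original form. Ground states in two dimensions are compared across these b.c.'s in \cite{NS25}. Read \cite{Read24}, working with mixed $p$-spin models, showed that the averages of two indecomposable metastates are either equal or mutually singular, which leaves both alternatives open.

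We consider the Edwards-Anderson (EA) model \cite{EA75} on ${\bf Z}^d$,
\begin{equation}
{\cal H}_\J=-\sum_e J_e\sigma_e,\qquad \sigma_e=\sigma_x\sigma_y\ \hbox{ for } e=\langle x,y\rangle ,
\end{equation}
with Ising spins, nearest-neighbor bonds and inverse temperature $\beta=1/T\in(0,\infty)$. The couplings are independent, with a common symmetric law $\mu$ on $[-b,b]$. Let $u_b$ be the uniform law on that interval. Our main hypothesis is that, for some $\varepsilon\in(0,1]$,
\begin{equation}\label{hyp}
\mu\ge\varepsilon u_b\qquad\hbox{and}\qquad(\beta b)^2e^{4\beta b}<\varepsilon .
\end{equation}
The remaining part $\mu-\varepsilon u_b$ is arbitrary.

Condition (\ref{hyp}) bounds the temperature from below, but {\it the dimension does not appear in it\/}. The usual uniqueness criteria require a temperature that grows with $d$. So does the mean-field transition temperature $T_*=\sqrt{2d\,{\rm Var}(J_e)}$. At $T=\tau T_*$ the free energy converges as $d\to\infty$ to that of the Sherrington-Kirkpatrick model at temperature $\tau$ \cite{MMP26}, which is in its spin glass phase for $\tau<1$. For fixed $\mu\ge\varepsilon u_b$ and any $\tau>0$, condition (\ref{hyp}) holds at $T=\tau T_*$ for all large $d$.

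For example, take $\pm1$ couplings and replace each one, with probability $\varepsilon$, by a uniform variable. For $\varepsilon=1/10$ the condition holds for all $T\ge5$, and $5<T_*$ once $d\ge14$. At $T=\tau T_*$ it suffices to take $\varepsilon$ of order $1/(\tau^2d)$, that is, to alter a bounded mean number of bonds per site.

We will condition the couplings on one spin configuration drawn from the Gibbs state. For {\it Gaussian\/} couplings the resulting law is strongly log-concave. This observation is exploited through the Brascamp-Lieb inequality in \cite{MMP26,ALMP26} and in works cited there, and \cite{ALMP26} deduces from it that the mean free energy is concave in the bond variances. For the laws allowed by (\ref{hyp}) there is in general no log-concavity, and not even a density. Our substitute is a transport inequality proved by random rounding. Its entropy estimate follows the discrete displacement convexity of \cite{GRST14} (see also \cite{OV12}), and its sequential coupling goes back to \cite{Marton86,Tal96}. The new step is to weigh the entropy gained in the rounding against the energy lost.

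We do not settle the expectation of \cite{NS04} in full. The results do not reach zero temperature, and for the unaltered $\pm J$ model they are only approximate. Outside the scenarios of Theorem 2(c) below, they identify only part of the metastate.

\section{States and Metastates}

Let $\Lambda_L=\{-L,\dots,L\}^d$. Write $E_L$ for the bonds with both ends in $\Lambda_L$, and $\partial E_L$ for those with exactly one. Let $\rho^0_{\J,L}$ be the Gibbs distribution on $\Lambda_L$ with free b.c., and let $\E$ denote the average over the couplings.

It is convenient to give ``boundary condition'' a broad meaning. We use it for any measurable family $P_\J$ of distributions for the spins in $\Lambda_L$ such that
\begin{equation}\label{bc}
P_\J(\sigma)\le e^{s_L}\rho^0_{\J,L}(\sigma),\qquad s_L=2\beta b\,|\partial E_L|=O(L^{d-1}).
\end{equation}
Fixed, periodic and antiperiodic b.c.'s change the energy by at most $b|\partial E_L|$, so they satisfy (\ref{bc}). So does any mixture of them, even with weights that depend on $\J$. By the Dobrushin-Lanford-Ruelle equations, this includes the restriction to $\Lambda_L$ of any infinite-volume Gibbs state.

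A {\it quenched state\/} is a joint law of $(\J,\sigma)$ on ${\bf Z}^d$ under which the couplings are independent with law $\mu$, and the conditional law of $\sigma$ is almost surely a Gibbs state for $\J$. It is {\it invariant\/} if it is unchanged by lattice translations. An {\it observable\/} $f(\J,\sigma)$ is a function of finitely many couplings and spins that is Lipschitz in the couplings. Its translate by $x$ is $f_x$. We write $\Lambda_L^f$ for the set of $x$ such that $f_x$ involves only $E_L$ and $\Lambda_L$.

To construct metastates, choose for each $L$ a coupling-independent b.c.: free, periodic, antiperiodic, or fixed at spins that do not depend on $\J$. Two conventions are needed before different choices can be compared. First, fixed b.c.'s break the spin-flip symmetry, so we average the finite-volume state with its global flip. Second, as in \cite{NS01}, we view the couplings and the state from a uniformly chosen site of $\Lambda_L$. Neither convention changes the periodic b.c.\ metastate.

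Extend the state by independent fair spins outside the cube, and take a subsequential weak limit of the joint law of couplings and state. The conditional law $\kappa_\J$ of the limiting state $\Gamma$, given $\J$, is what we call a {\it metastate\/}. The law of $(\J,\Gamma)$ is translation-invariant, and $\Gamma$ is almost surely a flip-symmetric Gibbs state for $\J$ \cite{AW90,NS01}. Hence the metastate average
\begin{equation}
\rho_\J=\int\Gamma\,\kappa_\J(d\Gamma)
\end{equation}
defines an invariant quenched state.

We need one more standard property, coupling covariance \cite{AW90}. For a finite set of bonds $B$, let
\[
\Gamma^B(d\sigma)\ \propto\ \exp\Big(-\beta\sum_{e\in B}J_e\sigma_e\Big)\Gamma(d\sigma)
\]
be the state with those bonds removed. Then
\begin{equation}\label{cav}
(\J_{B^c},\Gamma^B)\ \hbox{ is independent of }\ \J_B .
\end{equation}
This is immediate in finite volume when $B$ lies inside the cube. It survives weak limits because $\Gamma^B$ is a continuous function of $(\J,\Gamma)$.

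\section{Boundary Conditions and the Structure of the EA Model}

Our first result concerns all b.c.'s, including coupling-dependent ones. Under (\ref{hyp}), put
\begin{equation}\label{const}
\eta=\varepsilon e^{-4\beta b},\qquad C_*=\frac{4b^2}{\eta-\beta^2b^2}<\infty .
\end{equation}

\medskip\noindent
{\bf Theorem 1.} {\it Assume (\ref{hyp}). In every dimension the following hold.

(a) There is exactly one invariant quenched state $\PP$.

(b) For every observable $f$ there is a constant $C=C(f,d,\beta,b,\varepsilon)$ such that, for all $L\ge1$ and every b.c.\ $P_\J$ on $\Lambda_L$,
\begin{equation}\label{main}
\sum_{x\in\Lambda_L^f}\big(\E P_\J(f_x)-\PP(f)\big)^2\le C\,L^{d-1}.
\end{equation}

(c) With free b.c., the mean thermal variance of the energy is at most $C_*|E_L|$. The limiting quenched pressure is continuously differentiable on the range of $\beta$ allowed by (\ref{hyp}), so there is no latent heat there.}
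\medskip

Thus a b.c.\ can shift an averaged observable by more than a given amount at only $O(L^{d-1})$ of the roughly $L^d$ positions. With periodic b.c.'s all terms of (\ref{main}) are equal, so $\E P_\J(f)$ converges along the full sequence of cubes, with error $O(L^{-1/2})$.

None of this asserts that the Gibbs state is unique. The conditional law of $\sigma$ under $\PP$ may be a mixture of many pure states, and the metastate records how these are grouped in individual volumes.

\medskip\noindent
{\bf Theorem 2.} {\it Assume (\ref{hyp}), and let $\kappa$ and $\kappa'$ be two metastates, constructed with any coupling-independent b.c.'s and along any subsequences. For almost every $\J$ the following hold.

(a) The averages of $\kappa_\J$ and $\kappa'_\J$ are equal.

(b) For each bond $e$, the correlation $\langle\sigma_e\rangle_\Gamma$ has the same distribution under $\kappa_\J$ and $\kappa'_\J$.

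(c) Suppose either that $\kappa_\J$ is almost surely a point mass, or that under $\kappa$ almost surely $\Gamma=\frac12(\rho^\alpha+\rho^{-\alpha})$, with $\rho^\alpha$ a pure state and $\rho^{-\alpha}$ its flip. Then $\kappa'_\J=\kappa_\J$.}
\medskip

The second hypothesis of (c) covers both scenarios retained in \cite{NS04}, the two-state picture and chaotic pairs. It is imposed on only one of the two metastates. If either scenario occurs for one choice of b.c.'s, then free, periodic and fixed b.c.'s all give the same metastate, and no subsequence is needed in the construction of Section 2. Even if neither occurs, the presence or absence of a nontrivial metastate does not depend on the b.c., by the first case of (c).

Without a uniform component we obtain an approximate statement. Call $K_e=J_e\sigma_e$ the {\it bond variable\/} of $e$. It is positive when the bond is satisfied.

\medskip\noindent
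{\bf Theorem 3.} {\it Let $\mu$ be any symmetric law on $[-b,b]$, and let $\beta$ and $d$ be arbitrary. The joint laws of couplings and spins under any two b.c.'s on $\Lambda_L$ can be coupled so that the spins differ at an expected $o(L^d)$ sites, and
\[
|E_L|^{-1}\sum_{e\in E_L}E|K_e-K'_e|\le4\beta^2b^3+o(1).
\]
The error terms are uniform in the b.c.'s as $L\to\infty$. For $\pm1$ couplings, the two sets of satisfied bonds therefore differ on an expected fraction at most $2\beta^2+o(1)$ of the bonds.}
\medskip

The idea behind these theorems is simple. The law of the bond variables minimizes a free energy whose energy term is convex. Given a second law that nearly minimizes it, couple the two and select each bond variable from one or the other by a coin toss. This gains entropy. It also costs energy, but only $\beta^2/8$ times the squared distance between the two samples, however long-ranged the correlations may be. The uniform component turns a small disagreement in law into a small displacement, and the gain then exceeds the cost. So the two laws must have been close.

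\section{A Transport Inequality for the Bond Variables}

Fix $L$ and number the bonds of $E_L$ as $1,\dots,n$. We write $H(\cdot|\cdot)$ for relative entropy and $\|p-q\|=\sup_A|p(A)-q(A)|$. Pinsker's inequality reads $H(p|q)\ge2\|p-q\|^2$.

Let $Z(k)=\sum_\tau\exp(\beta\sum_ek_e\tau_e)$, where $\tau$ runs over spin configurations in $\Lambda_L$, and define
\begin{equation}
V(k)=\log Z(k)-\beta\sum_ek_e,\qquad
\nu(dk)=2^{|\Lambda_L|}e^{-V(k)}\mu^{\otimes n}(dk).
\end{equation}

\medskip\noindent
{\bf Lemma 1.} {\it With free b.c., averaged over the couplings, $\sigma$ is uniform and independent of $K$, and $K$ has law $\nu$. The function $V$ is convex, with $|\partial_eV|\le2\beta$ and $\partial_e^2V\le\beta^2$.}

\medskip\noindent
{\bf Proof.} For fixed $\sigma$, the gauge transformation $J_e\mapsto K_e$ preserves $\mu^{\otimes n}$ by symmetry. It preserves $Z$ by the substitution $\tau_x\mapsto\tau_x\sigma_x$. The joint law of $(K,\sigma)$ is therefore $e^{-V(k)}\mu^{\otimes n}(dk)$ times counting measure in $\sigma$. The Hessian of $V$ is $\beta^2$ times the covariance matrix of the variables $\tau_e=\pm1$ in the Gibbs state with couplings $k$, and $\partial_eV=\beta(\langle\tau_e\rangle-1)$. \qed

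Let $\nu'$ be a law on $[-b,b]^n$ with $H(\nu'|\nu)<\infty$. We construct $X\sim\nu$ and $Y\sim\nu'$ one coordinate at a time. Let
\[
p_i=\nu(k_i\in\cdot\,|\,k_{<i}=X_{<i}),\qquad q_i=\nu'(k_i\in\cdot\,|\,k_{<i}=Y_{<i}).
\]
Obtain $X_i$ and $Y_i$ by applying the quantile functions of $p_i$ and $q_i$ to the same fresh uniform variable. Put $\Delta_i=Y_i-X_i$ and $D_i=\|p_i-q_i\|$.

\medskip\noindent
{\bf Lemma 2.} {\it For any symmetric $\mu$ on $[-b,b]$ and any $\beta$,
\begin{equation}\label{round}
\sum_iE D_i^2\le\frac{\beta^2}{4}\sum_iE\Delta_i^2+H(\nu'|\nu).
\end{equation}}

\noindent
{\bf Proof.} Write $S(\lambda)=H(\lambda|\mu^{\otimes n})$. For any law $\lambda$,
\begin{equation}\label{free}
H(\lambda|\nu)=S(\lambda)+\int V\,d\lambda-|\Lambda_L|\log2 .
\end{equation}
Let $M_i$ equal $X_i$ or $Y_i$ according to independent fair coins, and let $\lambda$ be the law of $M$.

We first estimate $S(\lambda)$. Given $X_{<i}$, $Y_{<i}$ and the first $i-1$ coins, $M_i$ has law $r_i=\frac12(p_i+q_i)$. These data determine $M_{<i}$, so the chain rule and convexity of relative entropy give
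\[
S(\lambda)\le\sum_iE\,H(r_i|\mu).
\]
Since $\|p_i-r_i\|=\|q_i-r_i\|=D_i/2$, Pinsker's inequality gives
\[
\tfrac12H(p_i|\mu)+\tfrac12H(q_i|\mu)-H(r_i|\mu)
=\tfrac12H(p_i|r_i)+\tfrac12H(q_i|r_i)\ge\tfrac12D_i^2 .
\]
Summing, and using the chain rule for $\nu$ and $\nu'$, we obtain
\begin{equation}\label{gain}
S(\lambda)\le\tfrac12S(\nu)+\tfrac12S(\nu')-\tfrac12\sum_iED_i^2 .
\end{equation}

We next estimate the energy. Given $X$ and $Y$, the vector $M$ arises from $(X+Y)/2$ by adding $\pm\Delta_i/2$ to coordinate $i$, with independent fair signs. If ${\bf e}_i$ is the $i$th unit vector, the bound $\partial_i^2V\le\beta^2$ gives
\[
\tfrac12V(z+h{\bf e}_i)+\tfrac12V(z-h{\bf e}_i)\le V(z)+\tfrac12\beta^2h^2
\]
for all $z$ and $h$. Average over the signs one at a time, and then use convexity of $V$ at the midpoint. This yields
\begin{equation}\label{loss}
EV(M)\le\tfrac12EV(X)+\tfrac12EV(Y)+\frac{\beta^2}{8}\sum_iE\Delta_i^2 .
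\end{equation}
No bound on the off-diagonal entries of the Hessian has been used.

Adding (\ref{gain}) and (\ref{loss}), and applying (\ref{free}) to $\lambda$, $\nu$ and $\nu'$, we find
\[
0\le H(\lambda|\nu)\le\tfrac12H(\nu'|\nu)-\tfrac12\sum_iED_i^2+\frac{\beta^2}{8}\sum_iE\Delta_i^2 .
\]
This is (\ref{round}). \qed

\noindent
{\bf Lemma 3.} {\it Let $p$ and $q$ be laws on $[-b,b]$, let $D=\|p-q\|$, and let $\Delta$ be the difference in their quantile coupling. Then $E|\Delta|\le2bD$. If $p\ge\eta u_b$ with $\eta>0$, then also $E\Delta^2\le4b^2D^2/\eta$.}

\medskip\noindent
{\bf Proof.} The distribution functions satisfy $|F_p-F_q|\le D$, so
\[
E|\Delta|=\int_{-b}^b|F_p-F_q|\,dx\le2bD .
\]
Suppose $p\ge\eta u_b$. Then $F_p$ increases at rate at least $\eta/2b$ on $[-b,b]$, so the quantile function $Q_p$ is Lipschitz with constant $2b/\eta$. Extend $Q_p$ by $-b$ for $u\le0$ and by $b$ for $u\ge1$. From $|F_p-F_q|\le D$ we get
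\[
Q_p(u-D)\le Q_q(u)\le Q_p(u+D).
\]
Hence $|\Delta|\le2bD/\eta$ almost surely. Multiplying this by the bound on $E|\Delta|$ proves the claim. \qed

\noindent
{\bf Proposition.} {\it Under (\ref{hyp}), the coupling above satisfies
\begin{equation}\label{T2}
\sum_iE\Delta_i^2\le C_*\,H(\nu'|\nu).
\end{equation}}

\noindent
{\bf Proof.} The density of $p_i$ with respect to $\mu$ is proportional to the integral of $e^{-V}$ over the later coordinates. Because $|\partial_iV|\le2\beta$, any two of its values on $[-b,b]$ have ratio at most $e^{4\beta b}$. It integrates to one, so it is at least $e^{-4\beta b}$. Thus $p_i\ge\eta u_b$, whatever the earlier coordinates are.

Lemma 3 now gives $ED_i^2\ge(\eta/4b^2)E\Delta_i^2$. Inserting this in (\ref{round}),
\[
\frac{\eta-\beta^2b^2}{4b^2}\sum_iE\Delta_i^2\le H(\nu'|\nu).
\]
The coefficient on the left is $1/C_*$, which is positive by (\ref{hyp}). \qed

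\section{Proofs of the Theorems}

We begin by coupling an arbitrary b.c.\ to the free one. Let $R$ and $R^0$ be the corresponding disorder-averaged laws of $(K,\sigma)$. By (\ref{bc}), $dR/dR^0\le e^{s_L}$, so $H(R|R^0)\le s_L$. By Lemma 1 and the chain rule,
\begin{equation}\label{chain}
H(R_\sigma|{\rm uniform})+E\,H\big(R(\cdot|\sigma)\,\big|\,\nu\big)\le s_L ,
\end{equation}
where $R_\sigma$ is the spin marginal of $R$.

Couple $\sigma\sim R_\sigma$ to a uniform configuration $\sigma^0$ site by site, using at each step a maximal coupling of the conditional laws. Jensen's and Pinsker's inequalities and the chain rule give
\begin{equation}\label{spins}
\sum_{y\in\Lambda_L}{\rm Prob}(\sigma_y\ne\sigma_y^0)^2\le s_L/2 .
\end{equation}
Given $(\sigma,\sigma^0)$, couple $K\sim R(\cdot|\sigma)$ to $K^0\sim\nu$ as in Section 4. Then $K^0$ is independent of $\sigma^0$, so $(K^0,\sigma^0)$ has law $R^0$.

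\medskip\noindent
{\bf Proof of Theorem 1.} By (\ref{T2}) and (\ref{chain}),
\begin{equation}\label{bonds}
\sum_{e\in E_L}E(K_e-K_e^0)^2\le C_*s_L .
\end{equation}
Since $J_e=K_e\sigma_e$, we may regard an observable $f$ as a function of $(K,\sigma)$. It is bounded, and Lipschitz in $K$. Let $B$ be the set of bonds it involves, and let $A$ be the set of sites it involves, including the ends of those bonds. For $x\in\Lambda_L^f$,
\[
|\E P_\J(f_x)-\E\rho^0_{\J,L}(f_x)|
\le C_f\Big(\sum_{y\in A+x}{\rm Prob}(\sigma_y\ne\sigma^0_y)+\sum_{e\in B+x}E|K_e-K^0_e|\Big).
\]
Square this and sum over $x$. Each site and bond occurs in boundedly many translates, so the Cauchy-Schwarz inequality, (\ref{spins}) and (\ref{bonds}) bound the sum by a constant times $s_L$. By the triangle inequality, any two b.c.'s then satisfy
\begin{equation}\label{two}
\sum_{x\in\Lambda_L^f}\big(\E P_\J(f_x)-\E P'_\J(f_x)\big)^2\le CL^{d-1}.
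\end{equation}

An invariant quenched state exists, namely the one given by the average of any metastate. If $\PP$ and $\PP'$ are two such states, their restrictions to $\Lambda_L$ are b.c.'s. So (\ref{two}) gives $|\Lambda_L^f|\,(\PP(f)-\PP'(f))^2\le CL^{d-1}$. Letting $L\to\infty$ shows that they agree on all observables, which proves (a). Taking $P'_\J$ in (\ref{two}) to be the restriction of $\PP$ proves (b).

For (c), let $U(\beta)$ be the disorder-averaged mean of $\sum_eK_e$ with free b.c. Let $\nu'$ be the law of $K$ at $\beta'>\beta$. Relative entropy decreases on passing from $(\J,\sigma)$ to $K$, and $\log Z$ is convex in $\beta$. Therefore
\begin{align*}
H(\nu'|\nu)&\le(\beta'-\beta)U(\beta')-\E\log Z_{\beta'}+\E\log Z_\beta\\
&\le(\beta'-\beta)\big(U(\beta')-U(\beta)\big).
\end{align*}
By (\ref{T2}) and the Cauchy-Schwarz inequality,
\[
\big(U(\beta')-U(\beta)\big)^2\le nC_*H(\nu'|\nu).
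\]
Letting $\beta'\downarrow\beta$ gives $dU/d\beta\le nC_*$, and $dU/d\beta$ is the mean thermal variance of the energy. The finite-volume pressures thus have second derivatives bounded uniformly in $L$, locally uniformly on the range (\ref{hyp}). Their limit is continuously differentiable there. \qed

\noindent
{\bf Proof of Theorem 3.} Use the same coupling, and let $\bar D=n^{-1}\sum_iED_i$, where the expectation includes the average over $\sigma$. The first part of Lemma 3 gives
\[
E\Delta_i^2\le2b\,E|\Delta_i|\le4b^2ED_i .
\]
By (\ref{round}), (\ref{chain}) and Jensen's inequality,
\[
\bar D^2\le\beta^2b^2\bar D+s_L/n .
\]
Hence $\bar D\le\beta^2b^2+\sqrt{s_L/n}$, and $n^{-1}\sum_iE|\Delta_i|\le2\beta^2b^3+o(1)$. By (\ref{spins}), the expected number of differing spins is at most $(|\Lambda_L|s_L/2)^{1/2}=o(L^d)$. Gluing two such couplings along their common free marginal proves the theorem. \qed

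To pass from averages to metastates, we need to know when nearest-neighbor correlations determine a state.

\medskip\noindent
{\bf Lemma 4.} {\it Suppose $\mu\ge\varepsilon u_b$, and let $\Gamma_1,\Gamma_2$ be random states defined jointly with $\J$. Assume that, for each finite $B$, the joint law of $\J_B$ and $(\J_{B^c},\Gamma_1^B,\Gamma_2^B)$ is mutually absolutely continuous with a product measure whose first factor is $\mu^{\otimes B}$. If $\langle\sigma_e\rangle_{\Gamma_1}=\langle\sigma_e\rangle_{\Gamma_2}$ almost surely for every $e$, then almost surely all even correlations of $\Gamma_1$ and $\Gamma_2$ agree.}

\medskip\noindent
{\bf Proof.} For $j\in[-b,b]^B$ and $a=1,2$, put
\[
G_a(j)=\log\Big\langle\exp\Big(\beta\sum_{e\in B}j_e\sigma_e\Big)\Big\rangle_{\Gamma_a^B}.
\]
Then $\partial_eG_a(\J_B)=\beta\langle\sigma_e\rangle_{\Gamma_a}$. By Fubini's theorem, for almost every $(\Gamma_1^B,\Gamma_2^B)$ the gradients of $G_1$ and $G_2$ agree for $\mu^{\otimes B}$-almost every $j$. Since $\mu\ge\varepsilon u_b$, they agree Lebesgue-almost everywhere, and hence everywhere by continuity. Both functions vanish at $0$, so $G_1=G_2$.

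The variables $(\sigma_e)_{e\in B}$ therefore have the same law under $\Gamma_1^B$ and $\Gamma_2^B$, and so under $\Gamma_1$ and $\Gamma_2$. Every product of an even number of spins is a product of finitely many $\sigma_e$, which completes the proof. \qed

\noindent
{\bf Proof of Theorem 2.} Part (a) follows from Theorem 1(a). Write $\rho_\J$ for the common average.

For (b), put $t=\tanh\beta J_e$ and let $m$ be the mean of $\sigma_e$ in $\Gamma^{\{e\}}$. Then
\begin{equation}\label{mob}
\langle\sigma_e\rangle_\Gamma=\frac{m+t}{1+tm}=m+\sum_{k\ge0}(-1)^kt^{k+1}m^k(1-m^2).
\end{equation}
By (\ref{cav}), the conditional law $\lambda$ of $m$ given $\J$ does not depend on $J_e$. Averaging (\ref{mob}) over $\lambda$ gives $\langle\sigma_e\rangle_{\rho_\J}$.

Fix typical values of the other couplings. By (a), the power series in $t$ obtained from $\kappa$ and $\kappa'$ agree for $\mu$-almost every $J_e$, and hence on a set of positive Lebesgue measure. So their coefficients agree. These are, up to sign, $\int m\,d\lambda$ and $\int(m^k-m^{k+2})\,d\lambda$ for $k\ge0$, and they determine all moments of $\lambda$. The two metastates thus give the same $\lambda$, and (\ref{mob}) proves (b).

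For (c), let $\pi_\J^\sigma$ be the limit, as $L\to\infty$, of the Gibbs distribution in $\Lambda_L$ with boundary spins $\sigma$. We use the following standard fact \cite[Ch.~7]{Ge88}. For any Gibbs state $\Gamma$, this limit exists for $\Gamma$-almost every $\sigma$, and it is a version of $\Gamma$ conditioned on the tail field. In particular it averages to $\Gamma$, and it equals $\Gamma$ almost surely when $\Gamma$ is pure.

Draw $\J$, then $\Gamma$ from a metastate, then $\sigma$ from $\Gamma$. For a bond $e$ define
\[
q_0=E\langle\sigma_e\rangle^2_{\rho_\J},\qquad
q=E\langle\sigma_e\rangle^2_\Gamma,\qquad
q_1=E\langle\sigma_e\rangle^2_{\pi_\J^\sigma}.
\]
The numbers $q_0$ and $q_1$ depend only on $\PP$. By (b), $q$ is also the same for every metastate. Orthogonality of successive conditional expectations gives
\begin{align}
E\big(\langle\sigma_e\rangle_\Gamma-\langle\sigma_e\rangle_{\rho_\J}\big)^2&=q-q_0,\label{var0}\\
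E\big(\langle\sigma_e\rangle_{\pi_\J^\sigma}-\langle\sigma_e\rangle_\Gamma\big)^2&=q_1-q.\label{var1}
\end{align}

Suppose first that $\kappa_\J$ is a point mass, necessarily at $\rho_\J$. Then (\ref{var0}) vanishes for $\kappa$, and hence for $\kappa'$, on every bond. By (\ref{cav}) applied to $\kappa$, the state $(\rho_\J)^B$ is almost surely a function of $\J_{B^c}$ alone. Together with (\ref{cav}) for $\kappa'$, this shows that Lemma 4 applies to $\Gamma\sim\kappa'_\J$ and $\rho_\J$. Both states are flip-symmetric, so $\Gamma=\rho_\J$ almost surely.

Suppose instead that $\kappa$ is carried by equal mixtures of a pure state and its flip. The two components have the same bond correlations, so (\ref{var1}) vanishes for $\kappa$, and hence for $\kappa'$. Now take $\Gamma\sim\kappa'_\J$ and $\sigma\sim\Gamma$.

If $\sigma$ were drawn from $\Gamma^B$ instead, then by (\ref{cav}) the triple $(\J_{B^c},\Gamma^B,\sigma)$ would be independent of $\J_B$. The actual law differs from that one by the strictly positive density
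\[
\exp\Big(\beta\sum_{e\in B}J_e\sigma_e\Big)\Big/
\Big\langle\exp\Big(\beta\sum_{e\in B}J_e\sigma_e\Big)\Big\rangle_{\Gamma^B}.
\]
Moreover $(\pi_\J^\sigma)^B$ is the limit defining $\pi_\J^\sigma$ with the couplings in $B$ set to zero, so it is a function of $(\J_{B^c},\sigma)$. Lemma 4 therefore applies to $\Gamma$ and $\pi_\J^\sigma$.

It follows that $\Gamma$ is the equal mixture of $\pi_\J^\sigma$ and its flip. Given $\J$, the configuration $\sigma$ has law $\rho_\J$. So $\kappa'_\J$ is determined by $\rho_\J$, and the same formula gives $\kappa_\J$. \qed

\section{Open Questions}

We have seen that, under (\ref{hyp}), the scenarios favored in \cite{NS04} cannot depend on the choice of b.c. Our results do not say which scenario occurs, or whether there is a phase transition at all. Three questions are closer to the present method.

\medskip\noindent
{\bf Open Question 1.} Does Theorem 1 hold for the unaltered $\pm J$ model below $T_*$ in high dimension?

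\medskip
For two-valued couplings, the entropy gain in Lemma 2 is quadratic in the probability of disagreement, while the bound on the energy cost is linear. The argument therefore cannot separate states that differ on a fraction of bonds below about $\beta^2$. This is the origin both of the error in Theorem 3 and of the threshold $\varepsilon\approx(\beta b)^2$ in (\ref{hyp}).

\medskip\noindent
{\bf Open Question 2.} For laws with $\mu\ge\varepsilon u_b$, can the restriction on temperature be removed?

\medskip
We bounded $\partial_e^2V$ by its largest possible value. At low temperature it should be much smaller on most bonds. To use this, one would have to show that the disagreement between two states cannot concentrate on the exceptional bonds.

\medskip\noindent
{\bf Open Question 3.} Does Theorem 2(c) hold without its structural hypothesis, and without averaging over the position of the origin?

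\medskip
Under (\ref{hyp}), two distinct metastates would both have to be nontrivial, and both would have to give positive weight to states that mix more than one pure state pair. They would have the same average and the same distribution of every single bond correlation. Any difference between them would lie in the joint distribution of several correlations.

\end{document}
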